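\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,lmodern,booktabs,enumitem,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=5pt}
\newmdenv[linewidth=0.5pt,skipabove=9pt,skipbelow=9pt]{procedurebox}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ATT}{Attention}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathrm{O}}
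\newcommand{\softO}{\widetilde{\Oh}}

\title{Softmax Attention in Fixed Dimension by Random Cuts:\\ A Short Proof of the Maximum-Inner-Product Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evaluating softmax attention directly takes one operation for each query--key pair. Huang and Chen recently showed that in every fixed dimension $d$, at any temperature, attention with $m$ queries and $n$ keys can be computed in expected time
$$\softO\bigl((mn)^{k/(k+1)}+m+n\bigr),\qquad k=\lfloor d/2\rfloor,$$
which is the best known bound for batch maximum inner product. Their proof is an induction on the dimension that relies on convex-hull, ray-shooting, and range-reporting algorithms.

We give a short proof of the same theorem, with the same Las Vegas guarantee and in the same bit-complexity model. One recursive procedure, which cuts a convex cell at a random position in its middle third, groups the relevant pairs into blocks on which a single Taylor polynomial approximates the exponential. The same procedure finds the row maxima. The proof needs no induction on the dimension, no geometric data structure from the literature, and no perturbation of the input. Its only outside ingredient is the Upper Bound Theorem for polytopes, which enters in the analysis alone.
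\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Attention is the operation through which a Transformer~\cite{vaswani} combines information from different positions of its input, and its quadratic cost is a main obstacle to long contexts. Given queries $\vct q_1,\ldots,\vct q_m\in\R^d$, keys $\vct k_1,\ldots,\vct k_n\in\R^d$, and values $\vct v_1,\ldots,\vct v_n\in\R^r$, it returns the averages
\begin{equation}
\label{eq:att}
\vct o_i=\frac{\sum_{j=1}^n\e^{\vct q_i\cdot\vct k_j}\vct v_j}{\sum_{j=1}^n\e^{\vct q_i\cdot\vct k_j}},\qquad i=1,\ldots,m.
\end{equation}
Lowering the temperature amounts to scaling up the queries. An algorithm for all temperatures should therefore depend only polylogarithmically on the magnitude of the coordinates.

For fixed $d$ and $m=n$, Gupta, Huang, Saha, Xu, and Ye~\cite{gupta} obtained such an algorithm with running time $\softO(n^{2-1/d})$. Huang and Chen~\cite{hc} lowered the exponent to $2-2/(\lfloor d/2\rfloor+1)$. This is the best exponent known for batch maximum inner product (Max-IP), the problem of computing all the maxima $M_i=\max_j\vct q_i\cdot\vct k_j$, and they showed that any further improvement would carry over to Max-IP on integer inputs.

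Their proof has many parts. It starts from a separate planar algorithm and climbs one dimension at a time through two intermediate problems. Each step uses triangulated envelopes of random samples, ray shooting, and halfspace reporting, all of which have to be implemented exactly on degenerate rational inputs. In this paper we show that these parts can be replaced by one elementary procedure.

\subsection{Results}

Suppose that the inputs are rationals of magnitude at most $B\ge1$ and encoding length at most $b$, and that each output coordinate is wanted to additive error $\eps$. We reprove the main theorem of Huang and Chen~\cite[Theorem~1.1]{hc} in full.

\begin{theorem}[Huang and Chen; new proof in Section~\ref{subsec:mainproof}]
\label{thm:main}
For all fixed $d,r\ge1$, the problem $\ATT_d$ with $r$ value channels (Definition~\ref{def:att}) has a Las Vegas algorithm that uses $\softO(F_d(m,n))$ bit operations in expectation, where
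$$F_d(m,n)=(mn)^{k/(k+1)}+m+n,\qquad k=\lfloor d/2\rfloor,$$
and $\softO$ hides a factor $\poly_d\bigl(b,\log(m+n),\log B,\log(1/\eps)\bigr)$.
\end{theorem}

We derive it from a statement about nonnegative matrices of constant rank, in which no exponential appears. A \emph{block} is a product $I\times J$ of a nonempty set of rows and a nonempty set of columns.

\begin{theorem}[Block covers; proof in Section~\ref{subsec:exchange}]
\label{thm:cover}
Fix $d\ge2$, and let $L\ge\max\{12,\log_2(m+n)\}$ be an integer. Let $\vct x_1,\ldots,\vct x_m,\vct y_1,\ldots,\vct y_n\in\Q^{d+1}$ have $\Oh(L)$-bit coordinates, and suppose that
$$s_{ij}=\vct x_i\cdot\vct y_j\ge0\qquad\text{for all }i,j.$$
In expected time $F_d(m,n)\poly_d(L)$, a Las Vegas algorithm lists pairwise disjoint blocks such that $s_{ij}\le2L$ for every pair inside a block and $s_{ij}\ge L$ for every other pair.
\end{theorem}

Table~\ref{tab:compare} compares the two proofs of Theorem~\ref{thm:main}. We do not revisit the other results of~\cite{hc}, such as the deterministic planar algorithm and the reduction from Max-IP.

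\begin{table}[ht]
\centering
\small
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\begin{tabular}{@{}p{.19\linewidth}p{.42\linewidth}p{.32\linewidth}@{}}
\toprule
Task & Huang and Chen~\cite{hc} & This work\\
\midrule
Evaluating blocks & Planar moment sweeps, temperature interpolation, anchor factorizations, induction on $d$ & One Taylor polynomial (Lemma~\ref{lem:moments})\\[3pt]
Finding blocks & Perturbation, convex hulls, canonical triangulations, ray shooting, range reporting, prefix chains & Random cuts, with brute force at each node (Section~\ref{sec:partition})\\[3pt]
Balancing $m$ and $n$ & Heavy/light recursion with a potential function & One exchange of rows and columns (Section~\ref{subsec:exchange})\\[3pt]
Row maxima & A second geometric recursion & A search that reuses the blocks procedure (Lemma~\ref{lem:maxima})\\
\bottomrule
\end{tabular}
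\end{table}

\subsection{Technical Overview}

If $u_i$ is slightly larger than $M_i$, the \emph{slacks} $s_{ij}=u_i-\vct q_i\cdot\vct k_j$ are nonnegative inner products in dimension $d+1$, and the attention weights in row $i$ are proportional to $\e^{-s_{ij}}$. For a logarithmic $L$, slacks above $L$ are negligible, while a polynomial of degree $\Oh(L)$ approximates $\e^{-s}$ on all of $[0,2L]$. Each block $I\times J$ of Theorem~\ref{thm:cover} can thus be evaluated in time $\softO(|I|+|J|)$. We are free to keep or drop any slack between $L$ and $2L$, and this freedom is what makes the blocks easy to find.

We place the points $\vct x_i$ in a large cube and subdivide it recursively. A column $j$ is settled in a cell when $\vct x\cdot\vct y_j$ is at most $2L$ on the whole cell or at least $L$ on the whole cell. Among the unsettled columns we take the first in a random order, and we cut the cell along a random level set of $\vct x\cdot\vct y_j$ in the middle third of its range.

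The analysis rests on three facts. First, every cut removes a constant fraction of the volume, so the depth is $\Oh(L)$ and each cell is simple enough for brute force. Second, a cell in which the first $t$ columns are settled has $\softO(n/t)$ unsettled columns. Third, the first $t$ columns cause only $\softO(t^k)$ cuts in expectation. The third fact is where nonnegativity is used. It confines the points to a cone with $t$ facets, and the Upper Bound Theorem then divides them into $\softO(t^k)$ classes in which the first $t$ slacks are nearly constant. A cut splits a class with probability $\Oh(1/L)$, so over $\Oh(L)$ levels a class breaks into $\Oh(1)$ pieces in expectation. The algorithm never computes the cone or the classes.

Together these facts give time $\softO(m+n^k)$, which is enough for $d\le3$. In higher dimensions we stop after $t$ columns and finish the remaining subproblems with rows and columns exchanged.

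\subsection{Related Work}

\paragraph{Complexity of attention.}
Alman and Song~\cite{as} applied polynomial approximation to attention with small entries. Gupta et al.~\cite{gupta} combined it with truncation to a logarithmic window below the row maximum, and Lemma~\ref{lem:moments} is their moment computation applied to blocks. From Huang and Chen~\cite{hc} we take the plan of covering the significant pairs by disjoint blocks, and also the idea of truncating a random order and then reversing the roles of the two sides, with the same truncation point. Their blocks contain a near-maximal row or column but may have arbitrarily small scores elsewhere, so they are evaluated by recursion on the dimension. Ours lie entirely in the window. Huang and Chen also report independent work of Mausberg~\cite{mausberg} that achieves time $n^{1+\mathrm o(1)}$ for $d\le3$; we know it only through their account.

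\paragraph{Maximum inner product and range searching.}
The bound $\softO(F_d(m,n))$ for Max-IP comes from ray shooting in polytopes~\cite{ms,chan} and holds on a real RAM. Our argument, in contrast, depends on the bounded precision that Theorem~\ref{thm:main} assumes. Erickson~\cite{erickson} studied the block decompositions implicit in halfspace-emptiness algorithms. Tolerating points near the boundary of a range is the premise of approximate range searching~\cite{am}. Partitioning once and solving the pieces in the dual is a standard approach to Hopcroft's problem; see~\cite{chazelle}.

\paragraph{Random partitions and convex geometry.}
Each of the three facts above has classical precedents. The volume argument is the one behind cutting-plane methods (compare~\cite{grunbaum}). Space partitions built in random order go back to Paterson and Yao~\cite{py}, and our sampling lemma is the usual $\eps$-net argument~\cite{hw,cs}. That a random cut rarely separates nearby points underlies Arora's dissection~\cite{arora} and the adaptive dissection of Kolliopoulos and Rao~\cite{kr}, who cut rectangles in their middle third. Our row classes come from rounding a nonnegative factorization of a slack matrix, in the sense of Yannakakis~\cite{yannakakis}. They are a discrete counterpart of a theorem of Vernicos and Walsh~\cite{vw}, which bounds the Hilbert volume of a ball in a polytope by the number of flags times a polynomial in the radius. Related coverings by Macbeath regions are built explicitly in~\cite{afm} for approximate polytope membership. Our contribution is Theorem~\ref{thm:cover} and the observation that random cuts adapt to such a covering without constructing it.

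\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, $D=d+1$, and $k=\lfloor d/2\rfloor$. Implied constants may depend on $d$. Until Section~\ref{subsec:mainproof} we assume $d\ge2$, so that $k\ge1$.

\begin{definition}
\label{def:att}
An instance of $\ATT_d$ consists of $\vct q_i\in\Q^d$ for $i\in[m]$, of $\vct k_j\in\Q^d$ and $\vct v_j\in\Q^r$ for $j\in[n]$, and of a tolerance $\eps=2^{-p}$ with $p\in\Z_{\ge0}$. Every coordinate has magnitude at most $B\ge1$, and its numerator and denominator have at most $b$ bits. A solution is a list of rational vectors $\widehat{\vct o}_i$ with $\|\widehat{\vct o}_i-\vct o_i\|_\infty\le\eps$, where $\vct o_i$ is given by~\eqref{eq:att}.
\end{definition}

\subsection{Computation Model and Covers}

All bounds are expressed through one integer $L\ge12$, and $\softO$ hides a factor $\poly_d(L)$. For an attention instance we may assume $B\le2^b$, and we take
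\begin{equation}
\label{eq:L}
L=2b+p+\lceil\log_2(d(m+n))\rceil+12.
\end{equation}
A rational is \emph{short} if its numerator and denominator have $\Oh(L)$ bits. Time is measured in bit operations. Rejection sampling draws a uniform integer from a range of size $2^{\Oh(L)}$ in expected time $\softO(1)$, independently of the value drawn, so we charge $\softO(1)$ for each draw.

A \emph{slack instance} is an input to Theorem~\ref{thm:cover}, and a \emph{cover} is a family of blocks with the properties stated there. The \emph{size} of a cover is the sum of $|I|+|J|$ over its blocks; it is at most the time spent listing them. Restricting a slack instance to a block, or exchanging its rows and columns, gives another slack instance with the same $L$. For a slack instance, $R=2^{\Oh(L)}$ denotes an integer $R\ge2$ that bounds all the norms $\|\vct x_i\|_1$ and $\|\vct y_j\|_1$.

\subsection{Polytopes}

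We use the asymptotic form of the Upper Bound Theorem: a $d$-dimensional polytope with at most $h$ facets has $\Oh(h^k)$ vertices~\cite{mcmullen,seidel}. The following consequence is standard. Here a \emph{simplex} is the convex hull of $d+1$ points, which need not be affinely independent.

\begin{lemma}
\label{lem:simplices}
A bounded set $P\subseteq\R^d$ defined by $h$ weak linear inequalities is a union of $\Oh(h^k)$ simplices.
\end{lemma}

\begin{proof}
Assume $P\ne\varnothing$. For $\nu=1,2,\ldots$, relax each inequality by a generic amount in $(0,1/\nu)$. This gives uniformly bounded simple $d$-polytopes $P_\nu\supseteq P$. A vertex of a simple polytope belongs to $d!$ maximal chains of faces, so the barycentric subdivision of $P_\nu$ has $\Oh(h^k)$ simplices. Number them, and pass to a subsequence along which their number is constant and each vertex of each simplex converges. The limit simplices lie in $P$. Every point of $P$ lies in the simplex with some fixed number for infinitely many $\nu$, and hence in its limit.
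\end{proof}

\section{From Block Covers to Exponential Sums}
\label{sec:sums}

Covers serve two purposes: they locate the row maxima, and they organize the summation. This section takes Theorem~\ref{thm:cover} for granted. Its proof, in Sections~\ref{sec:partition} and~\ref{sec:main}, does not use the results below.

\subsection{Approximate Maxima}

\begin{lemma}
\label{lem:maxima}
For an attention instance, a Las Vegas algorithm finds short rationals $u_i$ with $0\le u_i-M_i<1$ for all $i\in[m]$ in expected time $\softO(F_d(m,n))$.
\end{lemma}

\begin{proof}
We run a ternary search on all rows at once, maintaining $0\le u_i-M_i\le3\sigma$. Since $|M_i|\le d\,4^b\le2^L$, we can start with $u_i=\sigma=2^L$. In each round, compute a cover for
$$\vct x_i=(L/\sigma)\,(u_i,-\vct q_i),\qquad\vct y_j=(1,\vct k_j).$$
The smallest slack in row $i$ is $(L/\sigma)(u_i-M_i)\ge0$. If row $i$ appears in a block, then $u_i-M_i\le2\sigma$. Otherwise $u_i-M_i\ge\sigma$, and we subtract $\sigma$ from $u_i$. Now $0\le u_i-M_i\le2\sigma$ in every row, and we replace $\sigma$ by $2\sigma/3$. After $\Oh(L)$ rounds we have $3\sigma<1$. After $a$ rounds, $\sigma$ and all $u_i$ are multiples of $3^{-a}$ of magnitude at most $2^L$, so all coordinates remain short.
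\end{proof}

For integer inputs $M_i=\lfloor u_i\rfloor$, so the lemma also solves batch Max-IP.

\subsection{Polynomial Moments}

\begin{lemma}
\label{lem:moments}
Suppose we are given a slack instance, a cover of size $S$, and short rationals $v_j$ with $|v_j|\le B$. In time $\softO(S+m+n)$, all the sums $\sum_j\e^{-s_{ij}}v_j$ can be computed to additive error $n(B+1)2^{-L}$.
\end{lemma}

\begin{proof}
Let $g=11L$ and $T(s)=\sum_{\ell<g}(-s)^\ell/\ell!$. For $0\le s\le2L$, Taylor's theorem gives
$$|\e^{-s}-T(s)|\le s^g/g!\le(2\e L/g)^g\le2^{-L}.$$
By the multinomial theorem, with $\alpha$ ranging over the $\Oh(L^D)$ multi-indices in $\Z_{\ge0}^D$ of total degree less than $g$,
$$T(s_{ij})\,v_j=\sum_\alpha\varphi_{i\alpha}\,\vct y_j^\alpha v_j,\qquad
\varphi_{i\alpha}=\frac{(-\vct x_i)^\alpha}{\alpha!},\qquad
\sum_\alpha|\varphi_{i\alpha}|\le\sum_{\ell<g}R^\ell\le R^g.$$
Round each $\vct y_j^\alpha v_j$ to the nearest multiple $\mu_{j\alpha}$ of $2^{-L}R^{-g}$. For each block $I\times J$, form the moments $\sum_{j\in J}\mu_{j\alpha}$ once, and add $\sum_\alpha\varphi_{i\alpha}\sum_{j\in J}\mu_{j\alpha}$ to the output of every $i\in I$.

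A pair inside a block is counted exactly once, with error at most $B2^{-L}$ from the polynomial and $2^{-L}$ from the rounding. Any other pair is omitted, with error at most $B\e^{-L}$. This proves the error bound. All terms added in row $i$ have the common denominator $2^LR^gg!\,\Delta_i^g$, where $\Delta_i$ is the product of the denominators of $\vct x_i$. Hence the $\softO(S+m+n)$ arithmetic operations act on numbers of $\Oh(L^2)$ bits.
\end{proof}

\section{A Random Space Partition}
\label{sec:partition}

Fix a slack instance and an integer \emph{limit} $t\in[n]$.

\subsection{Cells and Cuts}

For a nonempty polytope $C\subseteq\R^D$, let $\lo_j(C)$ and $\hi_j(C)$ be the minimum and maximum of $\vct x\cdot\vct y_j$ over $\vct x\in C$. The set of columns that \emph{cross} $C$ is
$$X(C)=\{j\in[n]:\ \lo_j(C)<L\ \text{ and }\ \hi_j(C)>2L\}.$$
A \emph{run with limit $t$} renumbers the columns in uniformly random order and then calls \textsc{Split}$([-R,R]^D,[m],[n])$.

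\begin{procedurebox}
\noindent\textbf{Procedure} \textsc{Split}$(C,I,J)$. The input is a cell $C$, a row set $I$, and a column set $J$.
\begin{enumerate}
\item Output the block $I\times\{j\in J:\hi_j(C)\le2L\}$, unless it is empty. Let $X=J\cap X(C)$.
\item If $X=\varnothing$, stop. Otherwise call $j=\min X$ the \emph{pivot}. If $j>t$, \emph{defer} the block $I\times X$ and stop.
\item Draw $\theta$ uniformly from the integers in the middle third of $[\lo_j(C),\hi_j(C)]$. Call \textsc{Split} on each of the following triples whose row set is nonempty:
\begin{gather*}
\bigl(C\cap\{\vct x:\vct x\cdot\vct y_j\le\theta\},\ \{i\in I:s_{ij}\le\theta\},\ X\bigr),\\
\bigl(C\cap\{\vct x:\vct x\cdot\vct y_j\ge\theta\},\ \{i\in I:s_{ij}>\theta\},\ X\bigr).
\end{gather*}
\end{enumerate}
\end{procedurebox}

The calls form a tree, and a node is \emph{inner} if it reaches step~3. At an inner node the pivot crosses the cell, so the \emph{width} $w=\hi_j(C)-\lo_j(C)$ satisfies
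\begin{equation}
\label{eq:width}
w>L\ge12,\qquad w>\hi_j(C)/2.
\end{equation}
In particular, there are at least $w/3-1\ge w/4$ choices for $\theta$.

At every node, $\vct x_i\in C$ for all $i\in I$. A column that crosses a cell also crosses every larger cell, so by induction the set $X$ in step~1 is all of $X(C)$. It follows that pivots never decrease along a path from the root, although they may repeat.

\subsection{Depth and Correctness}

A cell can be very thin, so we measure progress by the volume of a slightly thickened cell.

\begin{lemma}
\label{lem:depth}
For all random choices, the tree has depth at most $H=\lceil4^DD\ln(2R^2)\rceil=\Oh(L)$.
\end{lemma}

\begin{proof}
Let $C^+$ be the Minkowski sum $C+[-1/R,1/R]^D$. Consider an inner node with cell $C$, pivot $j$, and width $w$, and a child with cell $C'$. Thickening extends the range of $\vct x\cdot\vct y_j$ on any cell by the same amount $\|\vct y_j\|_1/R\le1$ at each end. Thus the range on $C^+$ has length at most $w+2$, and the range on $C'^+$ stays at distance at least $w/3$ from one of its ends.

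Shrink $C^+$ by a factor of $4$ toward a point of $C^+$ at which that end is attained. The shrunken copy lies in $C^+$ by convexity, and it misses $C'^+$ because $(w+2)/4<w/3$. Since $C'^+\subseteq C^+$,
$$\vol(C'^+)\le(1-4^{-D})\vol(C^+).$$
The thickened root has volume at most $(4R)^D$, and every thickened cell has volume at least $(2/R)^D$. The bound on the depth follows.
\end{proof}

\begin{lemma}
\label{lem:basic}
For all random choices, a run has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The output blocks and deferred blocks are pairwise disjoint. Pairs in output blocks have slack at most $2L$, and pairs in neither kind of block have slack at least $L$. The deferred blocks have disjoint row sets.
\item A node takes time $\softO(|I|+|J|)$, and the sum of $|I|$ over all nodes is $\Oh(mL)$. The whole run takes time $\softO(mn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
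The nodes whose row sets contain $i$ form a path from the root to a leaf. A column $j$ is passed down this path until it first fails to cross the cell $C$, or until it is deferred at the leaf. In the first case, either $s_{ij}\le\hi_j(C)\le2L$ and the pair is output, or $s_{ij}\ge\lo_j(C)\ge L$ and the pair is dropped. This proves~(a).

By Lemma~\ref{lem:depth}, a cell is defined by $\Oh(L)$ inequalities. Each is a facet of the cube, or has an input vector $\vct y_j$ as its normal and an integer offset $|\theta|\le R^2$. We list the vertices of the cell by solving every nonsingular system of $D$ of the corresponding equations and testing the solution for feasibility. This takes time $\softO(1)$ and yields $\Oh(L^D)$ points with short coordinates, from which each $\lo_j(C)$ and $\hi_j(C)$ is found exactly in time $\softO(1)$. Every row belongs to at most $H+1$ nodes and every node has a row. Hence $\sum|I|=\Oh(mL)$, and there are $\Oh(mL)$ nodes, each with $|J|\le n$.
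\end{proof}

\subsection{Row Classes and the Number of Nodes}

In this subsection the order of the columns is fixed and arbitrary. The next lemma is the only step in the proof of Theorem~\ref{thm:cover} that uses the hypothesis $s_{ij}\ge0$.

\begin{lemma}[Row classes]
\label{lem:classes}
For every $\tau\in[n]$, the rows can be partitioned into $\Oh(\tau^kL^{2D})$ classes such that any two rows $i,i'$ in the same class satisfy
$$|s_{ij}-s_{i'j}|\le1+s_{ij}/L\qquad\text{for all }j\le\tau.$$
\end{lemma}

\begin{proof}
Rows with $\vct x_i=\vct0$ form one class. All $\vct x_i$ lie in the cone $K=\{\vct x:\vct x\cdot\vct y_j\ge0\text{ for all }j\le\tau\}$. The intersection of $K$ with a facet of $[-1,1]^D$ is a bounded set defined by $\tau+2d$ inequalities in a $d$-dimensional affine space. By Lemma~\ref{lem:simplices}, these $2D$ intersections are unions of $\Oh(\tau^k)$ simplices in total. Assign each nonzero row to a simplex that contains $\vct x_i/\|\vct x_i\|_\infty$. If its vertices are $\vct z_1,\ldots,\vct z_D$, we can write $\vct x_i=\sum_\ell c_{i\ell}\vct z_\ell$ with $0\le c_{i\ell}\le R$, and then
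$$s_{ij}=\sum_{\ell=1}^Dc_{i\ell}\,(\vct z_\ell\cdot\vct y_j),\qquad0\le\vct z_\ell\cdot\vct y_j\le R\qquad(j\le\tau).$$

Let $\delta=1/(DR)$, and divide $[0,R]$ at the points $\delta(1+1/L)^a$, $a=0,1,\ldots$, into $\Oh(L\log R)=\Oh(L^2)$ intervals. Two numbers $c,c'$ in the same interval satisfy $|c-c'|\le\delta+c/L$. Put $i$ and $i'$ in the same class if they are assigned to the same simplex and, for each $\ell$, the coefficients $c_{i\ell}$ and $c_{i'\ell}$ lie in the same interval. There are $\Oh(\tau^kL^{2D})$ classes. Within a class, because every $\vct z_\ell\cdot\vct y_j$ is nonnegative,
\begin{equation*}
|s_{ij}-s_{i'j}|\le\sum_{\ell=1}^D(\delta+c_{i\ell}/L)(\vct z_\ell\cdot\vct y_j)\le1+s_{ij}/L.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Node count]
\label{lem:count}
For every $\tau\in[n]$, the expected number of inner nodes with pivot at most $\tau$ is $\softO(\tau^k)$.
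\end{lemma}

\begin{proof}
Fix a class $A$ of Lemma~\ref{lem:classes}; the classes do not depend on the cuts. Call a node \emph{active} if it is inner, its pivot is at most $\tau$, and its row set meets $A$. The parent of an active node is active.

Condition on the tree down to an active node with cell $C$, row set $I$, pivot $j$, and width $w$. The slacks $s_{ij}$ with $i\in I\cap A$ are at most $\hi_j(C)$. By Lemma~\ref{lem:classes} and~\eqref{eq:width}, they lie in an interval of length at most
$$1+\hi_j(C)/L\le3w/L.$$
The node can have two active children only if $\theta$ falls in this interval. The interval contains at most $3w/L+1\le4w/L$ integers, and $\theta$ is uniform among at least $w/4$ integers, so this has probability at most $16/L$.

An active node therefore has at most $1+16/L$ active children in expectation. The expected number of active nodes at depth $h\le H$ is at most $(1+16/L)^h\le\e^{16H/L}=\Oh(1)$, and so the expected total is $\Oh(L)$. Every node counted in the lemma has a row and is thus active for some class. Summing over the classes completes the proof.
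\end{proof}

\subsection{Sampling Bounds}

The random order of the columns is needed only to keep the sets $X(C)$ small.

\begin{lemma}
\label{lem:sample}
There is a number $\Lambda=\Oh(L^2)$ such that, with probability at least $1-1/(mn)$, the order of the columns is \emph{good} in the following sense: for all choices of the cuts, every node with pivot $j$ has $|X(C)|\le\Lambda n/j$.
\end{lemma}

\begin{proof}
A cell is obtained from the cube by at most $H$ cuts, each specified by a column vector, an integer of magnitude at most $R^2$, and a side. All cells therefore belong to one family of
$$N\le\bigl(2n(2R^2+1)+1\bigr)^H=2^{\Oh(L^2)}$$
nonempty polytopes, which does not depend on the order. Let $\Lambda=1+\ln(mnN)$. For a member $C$ crossed by $\chi\ge1$ columns, put $h=\lceil(\Lambda-1)n/\chi\rceil\le\Lambda n/\chi$. The probability that all these columns receive numbers greater than $h$ is at most $(1-\chi/n)^h\le1/(mnN)$. By a union bound, with probability at least $1-1/(mn)$ every such $C$ has $\min X(C)\le\Lambda n/|X(C)|$.
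\end{proof}

The algorithm does not test whether the order is good. Its output is correct in any case.

\section{Block Covers and the Main Theorem}
\label{sec:main}

\subsection{The Cost of a Run}

\begin{lemma}
\label{lem:run}
The following bounds hold for every slack instance.
\begin{enumerate}[label=(\alph*)]
\item Given a good order, a run with limit $t$ takes expected time $\softO(m+nt^{k-1})$. It defers $\softO(t^k)$ blocks in expectation, and each of them has at most $\Lambda n/t$ columns.
\item A run with limit $n$ outputs a cover in expected time $\softO(m+n^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} By Lemma~\ref{lem:basic}(b), it suffices to bound the sum of $|J|$ over all nodes. This sum is at most $n+2\sum|X(C)|$, where $C$ ranges over the cells of inner nodes. Divide the inner nodes according to the range $(\tau/2,\tau]$ that contains the pivot, for $\tau=t,\lfloor t/2\rfloor,\lfloor t/4\rfloor,\ldots,1$. A range has $\softO(\tau^k)$ nodes in expectation by Lemma~\ref{lem:count}, each with $|X(C)|\le2\Lambda n/\tau$. Since $k\ge1$, each of the $\Oh(L)$ ranges contributes $\softO(nt^{k-1})$.

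A node that defers a block is the root or a child of an inner node, so there are $\softO(t^k)$ such nodes in expectation. Its pivot exceeds $t$, which bounds its number of columns.

\emph{Part (b).} No block is deferred, so the output is a cover by Lemma~\ref{lem:basic}(a). Part~(a) bounds the time for good orders. The other orders have probability at most $1/(mn)$ and cost $\softO(mn)$, so they add $\softO(1)$ to the expectation.
\end{proof}

\subsection{Exchanging Rows and Columns}
\label{subsec:exchange}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By symmetry, assume $m\ge n$. If $m\ge n^k$, Lemma~\ref{lem:run}(b) gives expected time $\softO(m)$. Otherwise $k\ge2$, and we set
$$t_0=(m^k/n)^{1/(k^2-1)},\qquad t=\lceil t_0\rceil,\qquad\gamma=\lceil(n/t)^{1/k}\rceil.$$
Since $n\le m<n^k$, we have $1\le t_0<n$, and hence $t\le\min\{2t_0,n\}$ and $\gamma^k=\Oh(n/t)$.

Perform a run with limit $t$. For each deferred block $I\times X$, divide $I$ into $\lceil|I|/\gamma\rceil$ groups $G$ of at most $\gamma$ rows. Cover each $G\times X$ by applying Lemma~\ref{lem:run}(b) with rows and columns exchanged. By Lemma~\ref{lem:basic}(a), these covers and the output blocks of the first run together form a cover of the whole instance.

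Suppose that the order in the first run is good. Then each group costs $\softO(|X|+\gamma^k)=\softO(n/t)$ in expectation, whatever the outcome of that run. The deferred blocks have disjoint row sets, so the expected number of groups is at most $m/\gamma+\softO(t^k)$. Including the first run, the expected time is
$$\softO\bigl(m+nt^{k-1}+m(n/t)^{(k-1)/k}\bigr)=\softO(F_d(m,n)),$$
because $t_0\le t\le2t_0$ and
$$nt_0^{k-1}=m(n/t_0)^{(k-1)/k}=(mn)^{k/(k+1)}.$$
For any other order, the total cost is $\softO(mn)$ by Lemma~\ref{lem:basic}(b), since the blocks $G\times X$ are disjoint. Such orders again add only $\softO(1)$ to the expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:mainproof}

\begin{proof}
If $d=1$, append a zero coordinate to all queries and keys, and note that $F_2(m,n)=\Oh(m+n)$. So let $d\ge2$, and take $L$ as in~\eqref{eq:L}. Compute the numbers $u_i$ of Lemma~\ref{lem:maxima}, and apply Theorem~\ref{thm:cover} to $\vct x_i=(u_i,-\vct q_i)$ and $\vct y_j=(1,\vct k_j)$. The slacks $s_{ij}=u_i-\vct q_i\cdot\vct k_j$ are nonnegative, and every row has a slack less than $1$. For a value channel $(v_j)$, the exact output in row $i$ is $Y_i/Z_i$, where
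$$Y_i=\sum_j\e^{-s_{ij}}v_j,\qquad Z_i=\sum_j\e^{-s_{ij}}\ge1/\e,\qquad|Y_i/Z_i|\le B.$$
Lemma~\ref{lem:moments} gives rationals $\widehat Y_i$ and $\widehat Z_i$ within $\zeta=n(B+1)2^{-L}$ of these sums, and we return their ratio. By~\eqref{eq:L} and $B\le2^b$, we have $(B+1)\zeta\le\eps/8$. In particular $\widehat Z_i\ge1/\e-1/16>1/4$, and
$$\left|\frac{\widehat Y_i}{\widehat Z_i}-\frac{Y_i}{Z_i}\right|
=\frac{\bigl|(\widehat Y_i-Y_i)-(Y_i/Z_i)(\widehat Z_i-Z_i)\bigr|}{\widehat Z_i}
\le4(B+1)\zeta\le\eps.$$
This bound holds for all random choices. The algorithm computes $\Oh(L)$ covers and applies Lemma~\ref{lem:moments} to the last of them $r+1$ times. Each cover has expected cost and expected size $\softO(F_d(m,n))$, which proves the theorem.
\end{proof}

\section{Conclusion and Further Directions}
\label{sec:conclusion}

The bound of Huang and Chen follows from a property of nonnegative matrices of rank at most $d+1$: their small entries can be separated from their large entries by disjoint blocks of total size $\softO(F_d(m,n))$, and random cuts find such blocks. The cover does not depend on the values, so a variable number $r$ of channels takes expected time $r\,\softO(F_d(m,n))$, as in~\cite{hc}.

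\paragraph{Hidden factors and determinism.}
The suppressed factor is $L^{\Oh(d)}$ times a constant that grows rapidly with $d$, and we have not tried to reduce either. A deterministic version would need substitutes for both the column order and the cuts. For the cuts, the difficulty is that they must avoid row classes that the algorithm never sees.

\paragraph{Optimal exponents.}
Huang and Chen conjecture that attention and batch Max-IP have the same optimal exponent in every fixed dimension. By Section~\ref{sec:sums}, both problems reduce to computing covers. The conjecture would follow if covers could be computed as fast as maxima, and we do not know whether they can.

\begin{thebibliography}{GHSXY25}
\addcontentsline{toc}{section}{References}
\small

\bibitem[AS23]{as}
J.~Alman and Z.~Song. Fast attention requires bounded entries. In \emph{NeurIPS}, 2023.

\bibitem[Aro98]{arora}
S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45 (1998), 753--782.

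\bibitem[AFM17]{afm}
S.~Arya, G.~D. da~Fonseca, and D.~M. Mount. Optimal approximate polytope membership. In \emph{SODA}, 2017. arXiv:1612.01696.

\bibitem[AM00]{am}
S.~Arya and D.~M. Mount. Approximate range searching. \emph{Comput. Geom.} 17 (2000), 135--152.

\bibitem[Cha96]{chan}
T.~M. Chan. Output-sensitive results on convex hulls, extreme points, and related problems. \emph{Discrete Comput. Geom.} 16 (1996), 369--387.

\bibitem[Cha93]{chazelle}
B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} 9 (1993), 145--158.

\bibitem[CS89]{cs}
K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem[Eri00]{erickson}
J.~Erickson. Space-time tradeoffs for emptiness queries. \emph{SIAM J. Comput.} 29 (2000), 1968--1996.

\bibitem[Gr\"u60]{grunbaum}
B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} 10 (1960), 1257--1261.

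\bibitem[GHSXY25]{gupta}
S.~Gupta, B.~Huang, B.~Saha, Y.~Xu, and C.~Ye. Subquadratic algorithms and hardness for attention with any temperature. arXiv:2505.14840, 2025.

\bibitem[HW87]{hw}
D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem[HC26]{hc}
Z.~Huang and G.~Chen. Softmax attention with any temperature in fixed dimension: matching the best known maximum-inner-product bounds. arXiv:2611.06055, 2026.

\bibitem[KR07]{kr}
S.~G. Kolliopoulos and S.~Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. \emph{SIAM J. Comput.} 37 (2007), 757--782.

\bibitem[MS93]{ms}
J.~Matou\v{s}ek and O.~Schwarzkopf. On ray shooting in convex polytopes. \emph{Discrete Comput. Geom.} 10 (1993), 215--232.

\bibitem[Mau26]{mausberg}
Mausberg. Preprint on attention in dimensions two and three, 2026, as described in~\cite[Section~1.3]{hc}.

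\bibitem[McM70]{mcmullen}
P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17 (1970), 179--184.

\bibitem[PY90]{py}
M.~S. Paterson and F.~F. Yao. Efficient binary space partitions for hidden-surface removal and solid modeling. \emph{Discrete Comput. Geom.} 5 (1990), 485--503.

\bibitem[Sei95]{seidel}
R.~Seidel. The upper bound theorem for polytopes: an easy proof of its asymptotic version. \emph{Comput. Geom.} 5 (1995), 115--116.

\bibitem[VSP+17]{vaswani}
A.~Vaswani, N.~Shazeer, N.~Parmar, J.~Uszkoreit, L.~Jones, A.~N. Gomez, \L.~Kaiser, and I.~Polosukhin. Attention is all you need. In \emph{NeurIPS}, 2017.

\bibitem[VW18]{vw}
C.~Vernicos and C.~Walsh. Flag-approximability of convex bodies and volume growth of Hilbert geometries. arXiv:1809.09471, 2018.

\bibitem[Yan91]{yannakakis}
M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.} 43 (1991), 441--466.

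\end{thebibliography}
\end{document}
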